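\documentclass{amsart}
\usepackage{amssymb}

\newcommand{\splus}{\Sigma^{\infty}_{+}}
\newcommand{\aC}{\mathcal{C}}
\newcommand{\aD}{\mathcal{D}}
\newcommand{\aG}{\mathcal{G}}
\newcommand{\aN}{\mathcal{N}}
\newcommand{\aQ}{\mathcal{Q}}
\newcommand{\aT}{\mathcal{T}}
\newcommand{\bF}{\mathbb{F}}
\newcommand{\bQ}{\mathbb{Q}}
\newcommand{\bZ}{\mathbb{Z}}
\newcommand{\sA}{\mathsf{A}}
\newcommand{\sB}{\mathsf{B}}
\newcommand{\sL}{\mathsf{L}}
\newcommand{\sU}{\mathsf{U}}
\newcommand{\Sp}{S_{(p)}}
\newcommand{\op}{\mathrm{op}}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Nil}{Nil}
\DeclareMathOperator{\Perf}{Perf}
\DeclareMathOperator{\Fun}{Fun}
\DeclareMathOperator{\Rep}{Rep}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\res}{res}

\numberwithin{equation}{section}
\newtheorem{thm}[equation]{Theorem}
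\newtheorem{lem}[equation]{Lemma}
\newtheorem{prop}[equation]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[equation]{Definition}
\newtheorem{cons}[equation]{Construction}
\newtheorem{notn}[equation]{Notation}

\begin{document}

\title[Negative $K$-Theory of Spanier-Whitehead Duals]
{Negative $K$-Theory of Spanier-Whitehead Duals\\ and Products in the Stable Stems}
\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2020]{Primary 19D10; Secondary 19D35, 55P43, 55Q45}

\begin{abstract}
Let $X$ be a simply connected finite complex that is not rationally
contractible, and let $DX=S^{X_{+}}$.  We show that for every integer
$i$ and every sufficiently large prime $p$, the group $K_{i}(DX)$
contains an $\bF_{p}$-vector space of infinite dimension.  In
particular, $K(DX)$ is not bounded below, even when $X$ is a sphere.
The classes are detected by long products of odd degree elements in
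the stable homotopy groups of spheres.  We deduce that the duality map
from $K(DX)$ to the $K(S)$-dual of $A(X)$ is an isomorphism in no
degree, and that no $K$-group of a periodic sphere spectrum is
finitely generated.
\end{abstract}

\maketitle

\section{Introduction}

For a simply connected finite complex $X$, the ring spectra
$R=\splus\Omega X$ and $DX=S^{X_{+}}$ are Koszul dual.  The algebraic
$K$-theory of the first is Waldhausen's $A(X)$.  It is connective, its
homotopy groups are finitely generated \cite{Dwyer}, and its reduced
part is computed by topological cyclic homology.  Blumberg and Mandell
\cite{BM} identified the $K$-theory of the second with the geometric
Swan theory $G(X)$, which is the $K$-theory of the thick subcategory of
$R$-modules generated by $S$.  They were motivated by Ralph Cohen's
conjecture that $K(DX)$ and $A(X)$ are dual as $K(S)$-modules.  Their
theorem does not compute $K(DX)$, and they point out that the usual
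trace methods do not reach it, since $DX$ is not connective.

Later work has dealt with several neighboring problems.  With integer
coefficients, Antieau, Gepner, and Heller \cite[Theorem~4.8]{AGH} proved
that $K(C^{*}(X;\bZ))\simeq K(\bZ)$, so that all the negative
$K$-groups vanish; Burklund and Levy \cite{BL} extended this
d\'evissage to regular coconnective rings.  On the side of traces,
Campbell \cite{Campbell} and Malkiewich \cite{MalkDX} developed the
duality between $THH(DX)$ and the free loop space, and Malkiewich
\cite{MalkCircle} computed $TC(DS^{1})$.  Levy \cite{Levy} and Levy and
Sosnilo \cite{LS} extended the Dundas-Goodwillie-McCarthy theorem to
certain nonconnective rings and categories, including $DS^{1}$.  None
of this says whether $K(DX)$ has either of the two basic finiteness
properties of $A(X)$.

We prove that both fail, and that they fail in every degree.  Throughout
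the paper, $K$ denotes nonconnective $K$-theory, and $X$ denotes a
simply connected finite CW complex with
$\widetilde H_{*}(X;\bQ)\neq 0$.

\begin{thm}\label{maina}
There is an integer $N$, depending only on $X$, such that for every
integer $i$ and every prime $p>N+6\max(0,-i)$, the group $K_{i}(DX)$
contains an $\bF_{p}$-vector space of infinite dimension.  In
particular, no $K_{i}(DX)$ is finitely generated, and $K(DX)$ is not
bounded below.
\end{thm}

Thus the trivial square-zero extension $DS^{2}=S\vee S^{-2}$, a
commutative ring spectrum with two cells, has nonzero $K$-groups in
all negative degrees.  Simple connectivity cannot be dropped:
$K(DS^{1})$ is the fiber of a map $K(S[x])\to K(S[x^{\pm1}])$ of
connective spectra.  The classes we construct are detected by the
Dennis trace, so although trace methods do not compute $K(DX)$, they
see a large part of it.

Blumberg and Mandell also introduced a localization sequence
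$G(X)\to A(X)\to K(\aC_{R}/\epsilon)$ and left its study for the
future.  Let $\aQ_{X}$ be the idempotent completion of the quotient of
$\Perf(R)$ by the thick subcategory generated by $S$.  When
$X=S^{n+1}$, this is the category of perfect modules over the periodic
sphere spectrum $S[x^{\pm1}]$ with $|x|=n$.

\begin{thm}\label{mainb}
No $K_{i}(\aQ_{X})$ is finitely generated, and the group of finiteness
obstructions $K_{0}(\aQ_{X})/\pi_{0}A(X)\cong K_{-1}(DX)$ is not
finitely generated.  In particular, for $|x|\geq 1$ and every integer
$i$, the group $K_{i}(S[x^{\pm1}])$ is not finitely generated.
\end{thm}

The tensor product over $R$ gives a pairing
$K(DX)\wedge_{K(S)}A(X)\to K(S)$.  The most direct reading of Cohen's
conjecture is that this pairing is perfect.  It is not.

\begin{thm}\label{mainc}
There is no integer $i$ for which the duality map
\[
K_{i}(DX)\longrightarrow \pi_{i}F_{K(S)}(A(X),K(S))
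\]
is an isomorphism.
\end{thm}

The negative $K$-groups come from the stable stems.  A perfect
$DS^{l+1}$-module is a finite spectrum with a nilpotent self-map of
degree $l$, and taking the trace of the self-map gives a homomorphism
$K_{i}(DS^{l+1})\to\pi_{i+l}S$.  At a large prime, an element $a$ of
odd degree behaves like an exterior generator.  Inverting the Koszul
dual polynomial generator and applying a boundary map produces, for any
second odd element $b$, a class in $K_{-1}$ with trace $ab$.  Smashing
self-maps together adds the degrees of the classes and multiplies their
traces.  So a nonzero product of $2m$ odd elements gives a nonzero
class in $K_{-m}$ of the dual of a sphere of high dimension, and a
family of J.~Lin \cite{Lin} supplies such products.  It remains to move
these classes to $X$.  We do this with a single class in the
$K$-theory of a category of local systems on $X$, which we find by
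rational homotopy theory.

Several ingredients have classical sources.  The product of
endomorphisms is the one behind the action of Witt vectors on Nil
groups \cite{Almkvist,Stienstra,Weibel}.  The use of a Laurent
variable to lower the degree goes back to Bass.  The cocycles on the
free loop space are those of Vigu\'e-Poirrier and Sullivan \cite{VS},
and the method for detecting products in the May spectral sequence is
standard (see for example \cite{Liu}).  We do not compute the groups
$K_{i}(DX)$ completely.  We also do not decide whether $K(DX)$ is
unbounded below at each fixed prime, or when $X$ is rationally trivial
but not contractible.

Section~\ref{secchar} sets up characters and products for twisted
endomorphisms.  Section~\ref{secneg} constructs the basic class in
degree $-1$, and Section~\ref{secstems} establishes the products we
need in the stable stems.  Section~\ref{secloop} contains the rational
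homotopy theory.  We prove Theorem~\ref{maina} in
Section~\ref{secmain}, and Theorems~\ref{mainb} and~\ref{mainc} in
Section~\ref{secdual}.

\section{Characters of twisted endomorphisms}\label{secchar}

By a \emph{category} we mean a small idempotent complete stable
$\infty$-category, and we write $\otimes$ both for the tensor product
of categories and for the smash product.  We use the following
standard facts \cite{BGT1,BGT2}.  The functors $K$ and $THH$ preserve
filtered colimits and take localization sequences to cofiber
sequences.  Tensoring with a category preserves localization
sequences.  The Dennis trace $K\to THH$ is multiplicative and
invariant under the circle action.  For a $\bQ$-linear category, $THH$
is Hochschild homology $HH$, and we write $d$ for Connes' operator.
Signs play no role in our arguments, and we do not specify them.

For a ring spectrum $A$ and a category $\aC$, let $\Rep(A,\aC)$ be the
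category of exact functors $\Perf(A)\to\aC$, that is, of objects of
$\aC$ with an action of $A$.  Evaluation gives a circle equivariant
pairing
\begin{equation}\label{eqpair}
\langle-,-\rangle\colon THH(\Rep(A,\aC))\otimes THH(A)\longrightarrow THH(\aC),
\end{equation}
natural in $A$ and $\aC$.  We apply it to $K$-theory classes in the
first variable through the Dennis trace, and to elements of $\pi_{*}A$
in the second variable through $A\to THH(A)$.  For an object $V$ and
$\xi\in\pi_{*}A$, the element $\langle V,\xi\rangle$ is the trace of
$\xi$ acting on $V$.

For $A=R$, we have $\Rep(R,\aC)=\Fun(X,\aC)$, the category of local
systems on $X$.  The constant local system $S$ has endomorphism ring
$DX$, and we identify $\Perf(DX)$ with the thick subcategory it
generates, as in \cite{BM}.  The other case we need is that of a free
algebra.

\begin{defn}
For $l\in\bZ$, let $S[x]$ be the free associative algebra on a class
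of degree $l$, and let $\End_{l}(\aC)=\Rep(S[x],\aC)$.  Its objects
are pairs $(V,g\colon\Sigma^{l}V\to V)$.  Let $\Nil_{l}(\aC)$ be the
thick subcategory generated by the objects $(V,0)$.  The
\emph{character} is the map
\[
\chi=\langle-,x\rangle\colon K_{i}(\End_{l}(\aC))\longrightarrow\pi_{i+l}THH(\aC),
\]
or its composite with the map from $K_{i}(\Nil_{l}(\aC))$.  A class is
\emph{reduced} if the forgetful functor to $\aC$ takes it to zero.
\end{defn}

An object $(V,g)$ lies in $\Nil_{l}(\aC)$ exactly when $g$ is
nilpotent.  Comparing mapping spectra between generators shows that
\[
\Nil_{l}(\aC)\simeq\aC\otimes\Nil_{l}(\Perf S)\simeq\aC\otimes\Perf(S\vee S^{-l-1}).
\]
In particular, $\chi$ on $K(\Nil_{l}(\aC))$ is a natural transformation
of localizing invariants of $\aC$.  When $\aC$ is $\Perf(\Sp)$ or its
subcategory $\aT$ of finite $p$-torsion spectra, we regard $\chi$ as
taking values in $\pi_{*}THH(\Sp)=\pi_{*}\Sp$.

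Restriction along the algebra map $S[x'']\to S[x]\otimes S[x']$ with
$x''\mapsto x\otimes x'$ gives a product
\[
\End_{l}(\aC)\otimes\End_{l'}(\aC')\longrightarrow\End_{l+l'}(\aC\otimes\aC'),
\qquad (V,g)\cdot(V',g')=(V\otimes V',g\otimes g').
\]
The product lies in $\Nil_{l+l'}$ if either factor is nilpotent.  A
product of $K$-theory classes is reduced if either factor is reduced,
and naturality of \eqref{eqpair} gives
\begin{equation}\label{eqmult}
\chi(c\cdot c')=\pm\chi(c)\,\chi(c').
\end{equation}

We need two ways to produce classes with a given character.  The first
is elementary.

\begin{lem}\label{lempos}
Let $p$ be odd, let $\gamma\in\pi_{*}\Sp$ satisfy $p\gamma=0$, and let
$n\geq1$.  There is a reduced class
$c_{\gamma}\in K_{n}(\Nil_{|\gamma|-n}(\aT))$ with $pc_{\gamma}=0$ and
$\chi(c_{\gamma})=\pm\gamma$.
\end{lem}

\begin{proof}
Let $W=S/p$ and $l=|\gamma|-n$.  Extend $\gamma$ over $W$ and compose
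with the bottom cell to get $g\in\pi_{|\gamma|}F(W,W)$.  Then $pg=0$,
and $g$ has trace $\pm\gamma$ by cyclic invariance.  The component of
zero in the space of maps $\Sigma^{l}W\to W$ maps to the space of
objects of $\Nil_{l}(\aT)$, and so to
$\Omega^{\infty}K(\Nil_{l}(\aT))$.  The element $g$ lies in $\pi_{n}$
of this component, and we let $c_{\gamma}$ be its image.  This class
is reduced because the underlying object $W$ is constant in the
family.  Its character is the trace of $g$.
\end{proof}

The second is the identification of stable $K$-theory with $THH$, due
to Dundas and McCarthy \cite{DM}.  We use it in the form proved for
all categories by Harpaz, Nikolaus, and Saunier \cite{HNS}.

\begin{lem}\label{lemDM}
For every $w\in\pi_{*}THH(\aC)$ there are integers $\nu,e\geq0$ and a
class $\widehat w\in K_{e}(\End_{-\nu}(\aC))$ with $\chi(\widehat w)=w$.
\end{lem}

\begin{proof}
The main theorem of \cite{HNS}, applied to the suspensions of the
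identity bimodule, gives natural maps from the connective $K$-theory of
$\End_{-\nu}(\aC)$ to $\Sigma^{\nu}THH(\aC)$.  They take $(V,g)$ to
the trace of $g$, and they exhibit $THH(\aC)$ as the colimit over
$\nu$ of the $\nu$-fold desuspensions of the reduced $K$-theory
spectra.  It remains to identify these maps with $\chi$.  Since
$\Perf(S[x])$ is compact, the connective $K$-theory of
$\End_{-\nu}(-)$ is the additive invariant that it corepresents
\cite[Theorem~7.13]{BGT1}.  A natural transformation from it to
$\Sigma^{\nu}THH$ is therefore determined by its value on the identity
functor of $\Perf(S[x])$.  For both transformations this value is $x$.
\end{proof}

\section{A class in degree $-1$}\label{secneg}

This section proves the following proposition.  It is essential that
the bound on $p$ does not depend on the degrees of $a$ and $b$,
because in our application these degrees grow with $p$.

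\begin{prop}\label{propneg}
There is an integer $N_{0}$ with the following property.  For every
prime $p>N_{0}$ and all $a,b\in\pi_{*}\Sp$ of odd positive degrees,
there is a class
\[
c(a,b)\in K_{-1}(\Nil_{|a|+|b|+1}(\Perf\Sp))
\]
with $\chi(c(a,b))=\pm ab$.
\end{prop}

We begin with a rational version.  Let $m$ and $n$ be odd and
positive, let $l=m+n+1$, and let $\Lambda[a,b]$ be the exterior
$\bQ$-algebra on generators of degrees $m$ and $n$.

\begin{cons}\label{consneg}
Let $u$ have degree $-m-1$.  The $\bQ[u]$-module $\bQ$ has
endomorphism algebra $\Lambda[a]$, so there is a localization sequence
\begin{equation}\label{equ}
\Perf\Lambda[a]\longrightarrow\Perf\bQ[u]\longrightarrow\Perf\bQ[u^{\pm1}].
\end{equation}
Tensor it with $\Nil_{l}(\Perf\Lambda[b])$.  The element $bu^{-1}$ has
degree $l$ and square zero, so
\[
M=(\Lambda[b]\otimes\bQ[u^{\pm1}],\ bu^{-1})
\]
is an object of the third term.  We define
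$c_{m,n}=\partial[M]\in K_{-1}(\Nil_{l}(\Perf\Lambda[a,b]))$.
\end{cons}

\begin{lem}\label{lemneg}
The character of $c_{m,n}$ is $\pm ab\in HH_{m+n}(\Lambda[a,b])$.
\end{lem}

\begin{proof}
The character commutes with boundary maps, and $\chi[M]=bu^{-1}$.  So
$\chi(c_{m,n})=\pm b\,\partial(u^{-1})$, where $\partial$ is now the
boundary map of \eqref{equ} in Hochschild homology.  The sequence
\eqref{equ} is defined over $\bZ$, and we compute with Hochschild
homology over $\bZ$.  Since $HH_{*}(\bZ[u])$ vanishes in positive
degrees, the map
\[
\partial\colon HH_{m+1}(\bZ[u^{\pm1}])\longrightarrow HH_{m}(\bZ\oplus\bZ a)
\]
is an isomorphism.  Both groups are infinite cyclic, generated by
$u^{-1}$ and by $a$, respectively.  Hence $\partial(u^{-1})=\pm a$.
\end{proof}

Let $A_{m,n}=\Sym(S^{m}\vee S^{n})$ be the free $E_{\infty}$ ring
spectrum on classes $a$ and $b$ of degrees $m$ and $n$.  Its
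rationalization is $\Lambda[a,b]$.

\begin{lem}\label{lemunif}
There is an integer $N_{0}\geq1$ such that, for all $m$ and $n$, the
class $c_{m,n}$ lifts to $K_{-1}(\Nil_{l}(\Perf A_{m,n}[1/N_{0}]))$.
\end{lem}

\begin{proof}
We carry out Construction~\ref{consneg} for all $m$ and $n$ at once.
Let $\aG$ be the product of copies of $\Perf(S)$ indexed by the pairs
$(m,n)$.  This is a rigid symmetric monoidal category, with invertible
objects $\sA=(S^{m})$ and $\sB=(S^{n})$.  The symmetries of
$\sA\otimes\sA$ and $\sB\otimes\sB$ are $-1$.  Put
$\sL=\Sigma\sA\otimes\sB$ and $\sU=\Sigma^{-1}\sA^{-1}$, and write
$\Sym$ and $T$ for free commutative and free associative algebras in
$\Ind\aG$.

Let $\aN$ be the thick subcategory of modules over
$\Sym(\sA\oplus\sB)\otimes T(\sL)$ generated by the objects
$\Sym(\sA\oplus\sB)\otimes G$ for $G$ in $\aG$, with $T(\sL)$ acting
through its augmentation.  Define $\aN[1/N]$ and $\aN_{\bQ}$ in the
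same way after localizing.  The generators are compact, so $\aN_{\bQ}$
is the filtered colimit of the categories $\aN[1/N]$.

Rationally $\Sym(\sA)=1\oplus\sA$, because the averaging idempotent on
$\sA^{\otimes j}$ is zero for $j\geq2$.  The same holds for $\sB$.
The endomorphism algebra of the $T(\sU)$-module $1$ is also
$1\oplus\sA$.  These two algebras are graded and concentrated in
weights $0$ and $1$, so each is the trivial square-zero extension.  We
therefore have the localization sequence \eqref{equ} in the
rationalization of $\Ind\aG$, with $T(\sU)$ in place of $\bQ[u]$.
Since $\sL=\sB\otimes\sU^{-1}$, the self-map $bu^{-1}$ is defined and
has square zero, and we obtain a class $\partial[M]\in
K_{-1}(\aN_{\bQ})$.

The projection from $\aG$ to the factor $(m,n)$ is symmetric monoidal
and takes this class to $c_{m,n}$.  Since $K$ preserves filtered
colimits, the class lifts to $K_{-1}(\aN[1/N_{0}])$ for some $N_{0}$.
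The projections of the lift are the classes we want.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{propneg}]
Let $m=|a|$, $n=|b|$, and $A=A_{m,n}[1/N_{0}]$, and let $c$ be a lift
from Lemma~\ref{lemunif}.  Let $\epsilon_{a}$ and $\epsilon_{b}$ be the
endomorphisms of $A$ that send one generator to zero and fix the
other.  Put $c'=(1-\epsilon_{a})(1-\epsilon_{b})c$.  The image of
$\chi(c')$ under $THH(A)\to A$ lies in the summand
\[
\pi_{m+n}\Bigl(\bigvee_{i,j\geq1}\Sym^{i}(S^{m})\otimes\Sym^{j}(S^{n})[1/N_{0}]\Bigr)
=\bZ[1/N_{0}]\cdot ab.
\]
This group is torsion free, so the image is $\pm ab$ by
Lemma~\ref{lemneg}.  For $p>N_{0}$, the given elements of $\pi_{*}\Sp$
determine a map of $E_{\infty}$ ring spectra $A\to\Sp$.  We let
$c(a,b)$ be the image of $c'$.
\end{proof}

\section{Long products in the stable stems}\label{secstems}

Let $p\geq5$ and $q=2p-2$.  The $E_{2}$ term of the mod $p$ Adams
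spectral sequence contains classes $h_{j}\in\Ext^{1,qp^{j}}$ and
$b_{j}\in\Ext^{2,qp^{j+1}}$.  The class $b_{0}$ detects the element
$\beta_{1}\in\pi_{pq-2}\Sp$, which has order $p$.  We use the main
theorem of \cite{Lin}.

\begin{thm}[Lin]
For $p\geq5$ and $n\geq3$, the class $b_{0}h_{n}+h_{1}b_{n-1}$ is a
permanent cycle, and it detects an element
$\omega_{n}\in\pi_{q(p^{n}+p)-3}\Sp$.
\end{thm}

The sign between the two terms depends on conventions and does not
matter below.  The elements $\omega_{n}$ have odd degree.

\begin{prop}\label{propstems}
Suppose that $3A+2C<p$, and that $n_{1},\dotsc,n_{A}$ satisfy
$n_{1}\geq3$ and $n_{j+1}\geq n_{j}+2$.  Then
$\omega_{n_{1}}\dotsb\omega_{n_{A}}\beta_{1}^{C}\neq0$.
\end{prop}

\begin{proof}
Let $\alpha\in\Ext^{s,t}$ be the product of the detecting classes, so
that
\[
s=3A+2C,\qquad t/q=(A+C)p+p^{n_{1}}+\dotsb+p^{n_{A}}.
\]
It suffices to show that $\alpha$ is nonzero and is not hit by a
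differential.  The May spectral sequence \cite[\S3.2]{Ravenel}
converges to $\Ext$.  Its $E_{1}$ term is the free graded commutative
algebra on classes $h_{i,j}$, $b_{i,j}$, and $a_{i}$, of cohomological
degrees $1$, $2$, and $1$, and of internal degrees
\[
q(p^{j}+\dotsb+p^{j+i-1}),\qquad
q(p^{j+1}+\dotsb+p^{j+i}),\qquad
q(1+\dotsb+p^{i-1})+1.
\]
The classes $h_{1,j}$ and $b_{1,j}$ are permanent cycles representing
$h_{j}$ and $b_{j}$.

Consider a monomial of internal degree $t$ and cohomological degree at
most $s$.  The number of its factors $a_{i}$ is divisible by $q$ and
less than $p$, so it is zero.  The monomial has fewer than $p$
factors, so no carrying occurs when we add their degrees, divided by
$q$, in base $p$.  No two adjacent base $p$ digits of $t/q$ are both
nonzero.  Hence every factor is an $h_{1,j}$ or a $b_{1,j}$.  It
follows that no May differential hits bidegree $(s,t)$, and so the
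monomials in the $h_{j}$ and $b_{j}$ of this bidegree are linearly
independent in $\Ext$.  The monomial
$b_{0}^{A+C}h_{n_{1}}\dotsb h_{n_{A}}$ has coefficient $\pm1$ in
$\alpha$, so $\alpha\neq0$.

An Adams differential hitting $\alpha$ would start in
$\Ext^{s-r,t-r+1}$ for some $r$ with $2\leq r\leq s$.  Suppose that a
May monomial of this bidegree has $v$ factors $a_{i}$.  Then $v+r-1$
is divisible by $q$.  But $1\leq v+r-1\leq s-1<q$, so there is no such
monomial, and the group is zero.
\end{proof}

\section{Local systems and the free loop space}\label{secloop}

We now bring in the hypothesis on $X$.  The minimal Sullivan model of
$X$ has a generator of odd degree, since otherwise $H^{*}(X;\bQ)$ would
be a nontrivial polynomial algebra.

\begin{notn}
Let $y$ be an odd generator of least degree $2k+1$, and let
$x_{1},\dotsc,x_{r}$ be the generators of lower degree, where $r$ may
be $0$.  These are even cocycles, and the differential satisfies
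$\delta y=f(x_{1},\dotsc,x_{r})$ for a polynomial $f$, which may be
zero.  Let $X\to Y$ be the map to the rational space whose model is
$\bQ[x_{1},\dotsc,x_{r}]\otimes\Lambda[y]$.  It is surjective on
rational homotopy groups.  After rescaling the generators, we can
choose $u_{1},\dotsc,u_{r},v\in\pi_{*}\Omega X$ whose images in
$\pi_{*}\Omega Y$ are dual to $x_{1},\dotsc,x_{r},y$.  For $t\geq1$,
put
\[
\xi_{t}=u_{1}\dotsb u_{r}v^{t}\in\pi_{*}R.
\]
Let $R_{\bQ}=C_{*}(\Omega X;\bQ)$ and $E=C_{*}(\Omega Y;\bQ)$, and let
$\rho\colon R_{\bQ}\to E$ be the induced map.
\end{notn}

The space $Y$ is a principal $K(\bQ,2k+1)$-fibration over
$\prod K(\bQ,|x_{j}|)$, so we can model $\Omega Y$ by a central
extension of simplicial groups with kernel $K(\bQ,2k)$.  This makes $E$
a differential graded algebra over the commutative ring $\bQ[z]$, where
$|z|=2k$ and $\rho(v)=z$.  By the Poincar\'e-Birkhoff-Witt theorem,
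$H_{*}E$ is free over $\bQ[z]$ of rank $2^{r}$.  In particular, $E$ is
a perfect $\bQ[z]$-module.

\begin{lem}\label{lemloop}
For all $t\geq1$, the class $d\rho(\xi_{t})\in HH_{*}(E)$ is nonzero.
\end{lem}

\begin{proof}
We have $HH_{*}(E)=H_{*}(LY;\bQ)$ \cite{Goodwillie}.  A model for $LY$
is obtained from that of $Y$ by adjoining generators $\bar x_{j}$ and
$\bar y$, one degree lower, with
\[
\delta\bar x_{j}=0,\qquad
\delta\bar y=-\sum_{j}(\partial f/\partial x_{j})\,\bar x_{j}.
\]
The derivation $\sigma$ that takes $x_{j},y$ to $\bar x_{j},\bar y$ and
kills $\bar x_{j},\bar y$ induces the dual of $d$ \cite{VS,VB}.  Since
the $\bar x_{j}$ are odd,
$\psi=\bar x_{1}\dotsb\bar x_{r}\bar y^{t}$ is a cocycle.  Its
restriction to $\Omega Y$ takes the value $\pm t!$ on the product of
primitive classes $\rho(\xi_{t})$.

Give $x_{j}$ and $\bar x_{j}$ weight $|x_{j}|$, and give $y$ and
$\bar y$ weight $2k+2$.  Let $\iota$ be the derivation that kills
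$x_{j}$ and $y$ and satisfies $\iota\bar x_{j}=|x_{j}|\,x_{j}$ and
$\iota\bar y=(2k+2)y$.  Euler's identity for $f$ gives
$\delta\iota+\iota\delta=0$, and $\sigma\iota+\iota\sigma$ is
multiplication by the weight.  Since $\sigma\psi=0$, we see that
$\iota\psi$ is a cocycle and that $\sigma(\iota\psi)$ is a nonzero
multiple of $\psi$.  Hence $\iota\psi$ is nonzero on $d\rho(\xi_{t})$.
\end{proof}

Let $\aD_{\bQ}=\Fun(X,\Perf\bQ[z])$.  The pairing \eqref{eqpair} of
$HH(\aD_{\bQ})$ with $HH(R_{\bQ})$ takes values in
$HH_{*}(\bQ[z])=\bQ[z]\otimes\Lambda[dz]$.  The next proposition
detects all of the classes of Lemma~\ref{lemloop}, with at most one
exception, by a single class of $HH(\aD_{\bQ})$.

\begin{prop}\label{propw}
There are a class $w\in HH_{*}(\aD_{\bQ})$, an integer $t_{0}\geq0$,
and rational numbers $\lambda$ and $\mu$, not both zero, such that for
all $t\geq1$ we have $|w|+|\xi_{t}|=2k(t+t_{0})$ and
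\[
\langle w,\xi_{t}\rangle=0,\qquad
\langle dw,\xi_{t}\rangle=\pm(\lambda+\mu t)\,z^{t+t_{0}-1}\,dz.
\]
\end{prop}

\begin{proof}
The complex $HH(E)$ is a module over $HH(\bQ[z])$, and on homology $d$
is a derivation for this structure.  Writing
$b=\rho(u_{1}\dotsb u_{r})$, we get
\[
d\rho(\xi_{t})=z^{t-1}(z\,db+t\,dz\cdot b).
\]
By Lemma~\ref{lemloop}, the classes $z\,db$ and $dz\cdot b$ are not
both $z$-torsion.  The graded $\bQ[z]$-module $HH_{*}(E)$ is bounded
below, so it is free modulo torsion.  Since $\bQ[z]$ has global
dimension one, there is a $\bQ[z]$-linear map $\phi$ from $HH(E)$ to a
shift of $\bQ[z]$ with $\phi(z\,db)=\lambda z^{t_{0}}$ and
$\phi(dz\cdot b)=\mu z^{t_{0}}$, where $(\lambda,\mu)\neq(0,0)$.  Thus
\begin{equation}\label{eqphi}
\phi(d\rho(\xi_{t}))=(\lambda+\mu t)z^{t+t_{0}-1},
\qquad\phi(\rho(\xi_{t}))=0,
\end{equation}
the second equation holding by parity.

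We now represent $\phi\circ\rho$ by a class in the relative Hochschild
homology $HH(\aD_{\bQ}/\bQ[z])$, suppressing shifts from the notation.
Let $E^{\vee}=\Hom_{\bQ[z]}(E,\bQ[z])$.  By adjunction, $\phi$
corresponds to a map $\tilde\phi\colon E\to E^{\vee}$ of modules over
$E\otimes_{\bQ}E^{\op}$, and $\phi$ is the composite of
$HH(E)\to HH(E;E^{\vee})$ with the evaluation map
$HH(E;E^{\vee})\to\bQ[z]$.  Left multiplication through $\rho$ makes
$E$ an object of $\aD_{\bQ}$, with endomorphism algebra
\[
M=\Hom_{R_{\bQ}\otimes R_{\bQ}^{\op}}(R_{\bQ},\End_{\bQ[z]}(E)).
\]
Right multiplication gives an algebra map $E^{\op}\to M$.  Since $X$ is
finite, $R_{\bQ}$ is a perfect bimodule over itself, so mapping out of
it commutes with Hochschild homology.  Since
$\End_{\bQ[z]}(E)=E\otimes_{\bQ[z]}E^{\vee}$, we have
$HH(E^{\op}/\bQ[z];\End_{\bQ[z]}(E))\simeq E^{\vee}$.  Therefore
\[
HH(E^{\op}/\bQ[z];M)\simeq
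\Hom_{R_{\bQ}\otimes R_{\bQ}^{\op}}(R_{\bQ},E^{\vee}).
\]
The map $\tilde\phi\circ\rho$ is a class in the right side.  Let
$w_{0}$ be its image under
\[
HH(E^{\op}/\bQ[z];M)\longrightarrow HH(M/\bQ[z])\longrightarrow HH(\aD_{\bQ}/\bQ[z]).
\]
On the first term, the pairing with $HH(R_{\bQ})$ is induced by the
evaluation map $M\otimes R_{\bQ}\to\End_{\bQ[z]}(E)$.  Taking
Hochschild homology first over $E^{\op}$ and then over $R_{\bQ}$
identifies the pairing with $w_{0}$ as the composite
\[
HH(R_{\bQ})\xrightarrow{\ \tilde\phi\rho\ }HH(R_{\bQ};E^{\vee})
\longrightarrow HH(E;E^{\vee})\longrightarrow\bQ[z],
\]
which is $\phi\circ\rho$.

Finally, multiplication by $dz$ is a map of $HH(\bQ[z])$-modules from
$\bQ[z]$ to $HH(\bQ[z])$.  It induces a map
\[
HH(\aD_{\bQ}/\bQ[z])=HH(\aD_{\bQ})\otimes_{HH(\bQ[z])}\bQ[z]
\longrightarrow HH(\aD_{\bQ}),
\]
and we let $w$ be the image of $w_{0}$.  The pairing is
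$HH(\bQ[z])$-linear, so $\langle w,\eta\rangle=\pm\phi(\rho(\eta))\,dz$
for all $\eta\in HH_{*}(R_{\bQ})$.  Equivariance gives
$d\langle w,\xi_{t}\rangle=\langle dw,\xi_{t}\rangle\pm\langle
w,d\xi_{t}\rangle$, and the proposition now follows from
\eqref{eqphi}.
\end{proof}

\section{From spheres to finite complexes}\label{secmain}

Let $S[z]$ be the free associative algebra on a class of degree $2k$.
Let $\aD$ be the category of local systems $V$ of perfect right
$S[z]$-modules on $X$ for which $V/z=V\otimes_{S[z]}S$ lies in
$\Perf(DX)$.  Define $\aD[1/N]$ and $\aD_{(p)}$ in the same way over
$S[1/N]$ and $\Sp$.

The filtered colimit of the categories $\aD[1/N]$ is $\aD_{\bQ}$.
Indeed, $\Fun(X,-)$ preserves filtered colimits because $X$ is finite.
Moreover, since $X$ is simply connected, the Postnikov filtration shows
that every local system of perfect $\bQ$-complexes lies in the thick
subcategory generated by the constant one.  Membership in a thick
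subcategory involves only finitely much data, so it holds at a finite
stage.

Apply Lemma~\ref{lemDM} to the class $w$ of Proposition~\ref{propw}.
Since $\End_{-\nu}$ and $K$ preserve filtered colimits, we obtain
integers $\nu,e\geq0$ and $N_{1}\geq1$ and a class
\[
\widehat w\in K_{e}(\End_{-\nu}(\aD[1/N_{1}]))
\]
whose rational character is $w$.  In particular $|w|=e-\nu$.  We fix
these choices once and for all; they do not depend on a prime.

\begin{cons}\label{consgamma}
Let $p>N_{1}$ and $t\geq1$.  Put $j=t+t_{0}$ and $l=2kj+\nu$, and let
$h$ be a free generator of degree $l$.  For $(V,g)$ in
$\End_{-\nu}(\aD_{(p)})$, define $\Gamma_{t}(V,g)$ to be the cofiber of
\[
z^{j}\otimes1-g\otimes h\colon\Sigma^{2kj}V\otimes S[h]\longrightarrow V\otimes S[h].
\]
This is a local system of right $\Sp[h]$-modules.  Its fiber is bounded
below and reduces modulo $h$ to the fiber of $V/z^{j}$, which is a
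finite $p$-local spectrum.  Since $l>0$, the fiber is therefore perfect
over $\Sp[h]$, and we have an exact functor
\[
\Gamma_{t}\colon\End_{-\nu}(\aD_{(p)})\longrightarrow\Fun(X,\Perf\Sp[h]).
\]
For $W$ in $\Nil_{l}(\aT)$, the local system
$\Gamma_{t}(V,g)\otimes_{S[h]}W$ lies in $\Perf(DX)$.  It is enough to
check this for the generator $W=(S/p,0)$.  There we get
$V/z^{j}\otimes S/p$, which lies in the thick subcategory generated by
the constant local system $S/p$.  Multiplying by $\widehat w$ now gives
homomorphisms
\[
\Theta_{t}\colon K_{i-e}(\Nil_{l}(\aT))\longrightarrow K_{i}(DX).
\]
\end{cons}

\begin{prop}\label{proptheta}
Let $c\in K_{i-e}(\Nil_{l}(\aT))$ be reduced.  Then in $\pi_{*}\Sp$ we
have
\[
\langle\Theta_{t}(c),\xi_{t}\rangle=\pm(\lambda+\mu t)\,\chi(c),
\qquad
\langle\Theta_{t}(c),\xi_{t'}\rangle=0\quad\text{for }t'<t.
\]
\end{prop}

\begin{proof}
Associativity of the tensor product gives
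\[
\langle\Theta_{t}(c),\xi_{t'}\rangle=\pm\langle c,\zeta_{t'}\rangle,
\qquad\text{where }
\zeta_{t'}=\langle\Gamma_{t}\widehat w,\xi_{t'}\rangle\in\pi_{*}THH(\Sp[h]).
\]
The degree of $\zeta_{t'}$ is $e+|\xi_{t'}|=l-2k(t-t')$.  The spectrum
$THH(\Sp[h])$ is the wedge of $\Sp$ and an $l$-connective spectrum
whose $l$-th homotopy group is $\bZ_{(p)}\cdot h$.  The summand $\Sp$
pairs to zero with $c$, because $c$ is reduced.  This proves the second
formula.  It also shows that
$\langle\Theta_{t}(c),\xi_{t}\rangle=\pm\kappa\chi(c)$, where
$\kappa\in\bZ_{(p)}$ is the coefficient of $h$ in $\zeta_{t}$.

We can compute $\kappa$ rationally.  For $l>0$, the pairing
\eqref{eqpair} identifies
$HH_{*}(\Nil_{l}(\Perf\bQ))=HH_{*}(C^{*}(S^{l+1};\bQ))$ with the graded
dual of $HH_{*}(\bQ[h])$ \cite{Jones,Campbell}.  Let $\theta$ be the
class of degree $-l$ dual to $h$, so that
$\kappa=\pm\langle\theta,\zeta_{t}\rangle$.

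The local system $\Gamma_{t}(V,g)\otimes_{\bQ[h]}W$ is the cofiber of
$z^{j}-g\otimes h$ on $V\otimes W$.  So the functor defining it is the
composite
\[
\End_{-\nu}(\aD_{\bQ})\otimes\Nil_{l}(\Perf\bQ)\longrightarrow
\aD_{\bQ}\otimes\Nil_{2kj}(\Perf\bQ)\longrightarrow\Fun(X,\Perf\bQ).
\]
Here the first functor is the product of endomorphisms.  The second is
$(V,W')\mapsto V\otimes_{\bQ[s]}W'$, where $s$ has degree $2kj$ and
acts on $V$ by $z^{j}$.  We follow $\widehat w\otimes\theta$ through
these two functors.

Its image $\widehat w\cdot\theta$ under the first is determined by its
pairings with the basis $1$, $s^{m}$, $s^{m-1}ds$ ($m\geq1$) of
$HH_{*}(\bQ[s])$.  The map $s\mapsto g\otimes h$ takes $s^{m}$ and
$s^{m-1}ds$ to classes of weight $m$ in $h$.  Since $\theta$ pairs to
zero with every basis element other than $h$, only $s$ and $ds$
contribute.  They give
\[
\langle\widehat w\cdot\theta,s\rangle=\pm\langle\widehat w,g\rangle=\pm w,
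\qquad
\langle\widehat w\cdot\theta,ds\rangle=\pm\langle\widehat w,dg\rangle=\pm dw.
\]
The last equality holds because $d$ kills the Dennis trace of
$\widehat w$.  In terms of the dual basis, we therefore have
\[
\widehat w\cdot\theta=\pm\,w\otimes s^{*}\pm dw\otimes(ds)^{*}.
\]

Applying the second functor and pairing with $\xi_{t}$, we get
\[
\kappa=\pm\bigl\langle s^{*},\res\langle w,\xi_{t}\rangle\bigr\rangle
\pm\bigl\langle(ds)^{*},\res\langle dw,\xi_{t}\rangle\bigr\rangle,
\]
where $\res\colon HH(\bQ[z])\to HH(\bQ[s])$ is induced by restriction
of scalars.  Extension of scalars takes $ds$ to $jz^{j-1}dz$.
Extension followed by restriction is multiplication by $j$, because
$\bQ[z]$ is free over $\bQ[s]$ on $j$ generators of even degree.  Hence
$\res(z^{j-1}dz)=ds$, and Proposition~\ref{propw} gives
$\kappa=\pm(\lambda+\mu t)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{maina}]
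Choose $N$ larger than $N_{0}$, $N_{1}$, and $6e+14k+6$.  Choose it also
so large that for every prime $p>N$, the numbers $\lambda$ and $\mu$
lie in $\bZ_{(p)}$ and are not both divisible by $p$.  Fix $i$ and a
prime $p>N+6\max(0,-i)$.  Put
\[
i'=i-e,\qquad m=\max(0,1-i'),\qquad n=m+i'\geq1.
\]
Choose integers $A$ and $C$ with
\begin{align*}
2m+1&\leq A\leq2m+2k, & A&\equiv i'+\nu\pmod{2k},\\
1&\leq C\leq4k, & C&\equiv-2A\pmod{2k}.
\end{align*}
There are two possible values of $C$, and we decide between them below.
For either one, $3A+2C\leq6m+14k<p$.  Choose $n_{1},\dotsc,n_{A}$ as in
Proposition~\ref{propstems}, with each $p^{n_{j}}\equiv p\pmod{2k}$.
Since $p$ is prime to $2k$, there are such choices with $n_{A}$
arbitrarily large.

Let $\gamma=\omega_{n_{2m+1}}\dotsb\omega_{n_{A}}\beta_{1}^{C}$, so
that $p\gamma=0$.  Using Proposition~\ref{propneg} and the class
$c_{\gamma}$ of degree $n$ from Lemma~\ref{lempos}, form the product
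\[
c=c(\omega_{n_{1}},\omega_{n_{2}})\dotsb
c(\omega_{n_{2m-1}},\omega_{n_{2m}})\cdot c_{\gamma}
\in K_{i'}(\Nil_{l}(\aT)).
\]
Here $l=D-i'$, where $D$ is the degree of
$\omega_{n_{1}}\dotsb\omega_{n_{A}}\beta_{1}^{C}$.  The class $c$ is
reduced and satisfies $pc=0$.  By \eqref{eqmult} and
Proposition~\ref{propstems},
\[
\chi(c)=\pm\,\omega_{n_{1}}\dotsb\omega_{n_{A}}\beta_{1}^{C}\neq0.
\]

Modulo $2k$ we have $|\omega_{n_{j}}|\equiv2pq-3=2|\beta_{1}|+1$.  So
$D\equiv A+(2A+C)|\beta_{1}|\equiv A$, and $l\equiv\nu$.  For $n_{A}$
large, we can therefore write $l=2k(t+t_{0})+\nu$ with $t\geq1$.
Modulo $p$ we have $D\equiv-3A-2C$.  So the residue of $t$ modulo $p$
does not depend on the $n_{j}$, and it changes by $2$ when we switch
between the two values of $C$.  We choose $C$ so that $\lambda+\mu t$
is a unit in $\bZ_{(p)}$.

Proposition~\ref{proptheta} now shows that $\Theta_{t}(c)\in K_{i}(DX)$
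pairs nontrivially with $\xi_{t}$ and trivially with $\xi_{t'}$ for all
$t'<t$.  It is killed by $p$.  Letting $n_{A}$ grow, we obtain such
classes for infinitely many $t$.  They are linearly independent over
$\bF_{p}$: given a nontrivial linear combination, pair it with $\xi_{t}$
for the least $t$ that occurs.
\end{proof}

\section{Localization and duality}\label{secdual}

Both remaining theorems compare $K(DX)$ with $A(X)$.  The spectra
$A(X)$ and $K(S)$ are connective, and by Dwyer's theorem \cite{Dwyer}
their homotopy groups are finitely generated.

\begin{proof}[Proof of Theorem~\ref{mainb}]
Since $X$ is finite, $S$ is a perfect $R$-module, and we have a cofiber
sequence $K(DX)\to A(X)\to K(\aQ_{X})$.  The group $K_{i}(\aQ_{X})$
maps onto the kernel of $K_{i-1}(DX)\to\pi_{i-1}A(X)$.  By
Theorem~\ref{maina}, this kernel is not finitely generated.  For $i=0$
the kernel is all of $K_{-1}(DX)$, which gives the statement about
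finiteness obstructions.  For the last statement, take $X=S^{|x|+1}$,
so that $R=S[x]$.
\end{proof}

For Theorem~\ref{mainc}, the point is that the dual of $A(X)$ contains
infinite sums of our classes, whereas $K(DX)$ is countable.

\begin{proof}[Proof of Theorem~\ref{mainc}]
Write $A(X)$ as the colimit of finite cell $K(S)$-modules $A^{(m)}$
with cells of dimension at most $m$.  Let $F=F_{K(S)}(A(X),K(S))$ and
$F_{m}=F_{K(S)}(A^{(m)},K(S))$.

Fix $i$ and a sufficiently large prime $p$, and consider the classes
$\Theta_{t}(c)$ from the proof of Theorem~\ref{maina}.  The image of
$\Theta_{t}(c)$ in $\pi_{i}F$ is the composite of $K(S)$-module maps
\[
A(X)\longrightarrow\Sigma^{-e}K(\Sp[h])\longrightarrow\Sigma^{-i}K(S)
\]
given by pairing first with $\Gamma_{t}\widehat w$ and then with $c$.
Because $c$ is reduced, the second map is null on the summand
$K(\Sp)$.  The complementary summand of $K(\Sp[h])$ is $l$-connective,
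since the augmentation ideal of $\Sp[h]$ is
\cite[Proposition~1.1]{Waldhausen}.  So $\Theta_{t}(c)$ maps to zero in
$\pi_{i}F_{m}$ whenever $m<l-e$.

Suppose that $K_{i}(DX)\to\pi_{i}F$ is an isomorphism.  Since $l$ grows
with $t$, the kernel of $\pi_{i}F\to\pi_{i}F_{m}$ is then nonzero for
every $m$.  On the other hand, the homotopy groups of $DX$ are
countable, so $K_{i}(DX)$ is countable, and hence so is $\pi_{i}F$.
Consider the Milnor sequence
\[
0\longrightarrow\lim\nolimits^{1}\pi_{i+1}F_{m}\longrightarrow\pi_{i}F
\longrightarrow\lim\pi_{i}F_{m}\longrightarrow0.
\]
The groups $\pi_{*}F_{m}$ are countable, and $\lim^{1}$ of a tower of
countable abelian groups is either zero or uncountable \cite{Gray}.  So
$\pi_{i}F=\lim\pi_{i}F_{m}$, which is a complete metrizable group in
the inverse limit topology.  By Baire's theorem, a countable complete
metrizable group is discrete.  Hence the kernel of
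$\pi_{i}F\to\pi_{i}F_{m}$ is zero for some $m$, a contradiction.
\end{proof}

\end{document}
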